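\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\Tmax}{T^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{\bf An explicit barrier for global existence\\
under strong gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\ge p>1$ and $\mu>0$. Souplet and Torebek recently proved that
nonnegative solutions of $u_t-\Delta u=u^p-\mu|\nabla u|^q$ are global
whenever the initial data tend to zero at space infinity. Their argument
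rests on a new Bernstein-type gradient estimate. We give a one-page proof
of their theorem, in every uniformly smooth domain, by comparison with the
function $e^{\lambda(t-T)}\cosh(k|x-y|)$. The same barrier leads to a
necessary and sufficient condition on the initial data for global
existence in $\RN$.
\end{abstract}

\section{Introduction}

\subsection{The problem}

This note is concerned with the existence time for the problem
\begin{equation}\label{P}
\begin{cases}
 u_t-\Delta u=u^p-\mu|\nabla u|^q,& t>0,\ x\in\Omega,\\
 u=0,& t>0,\ x\in\partial\Omega,\\
 u(0,x)=u_0(x),&x\in\Omega,
\end{cases}
\end{equation}
introduced by Chipot and Weissler \cite{CW89}. Throughout, $p,q>1$, $\mu>0$,
and $\Omega\subset\RN$, $N\ge1$, is a uniformly smooth domain, bounded or
not. The case $\Omega=\RN$ is included. The data are taken in
\[
 X_+=\bigl\{\phi\in BC^1(\overline\Omega);\ \phi\ge0,\
 \phi=0\text{ on }\partial\Omega\bigr\},
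\]
where $BC^1$ stands for the bounded $C^1$ functions with bounded gradient.
We write $u$ for the maximal classical solution and
$\Tmax=\Tmax(u_0)\in(0,\infty]$ for its existence time
(see Appendix~\ref{sec:aux}).

If $q<p$, large data produce finite time blow-up in every domain
\cite{SW97}. We deal with the complementary range
\begin{equation}\label{range}
 q\ge p>1,\qquad \mu>0.
\end{equation}
There, global existence was obtained by Fila \cite{Fi91} in bounded
domains, and by Souplet and Weissler \cite{SW99} and Souplet \cite{So99} in
domains of finite inradius. In general domains it was known for data with
compact support or exponential decay (see \cite{SW99,So01}). Some
restriction is needed in $\RN$, where positive constant data blow up.
Whether decay at an arbitrary rate is enough was an old open problem
(see \cite{So01} and \cite[Open Problem~4.1, p.~658]{QS19}).

Souplet and Torebek \cite{ST26} have shown that it is. They first prove a
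universal Lipschitz bound for $\operatorname{arsinh}(u^\alpha)$,
$0<\alpha<1/2$, by the Bernstein method. They combine it with a second
change of unknown, the invariance of $C_0(\RN)$ under the flow and tail
estimates for the heat semigroup, and finally pass from $\RN$ to $\Omega$
by extension and comparison. Our purpose is to show that one explicit
supersolution can replace all of these steps.

\subsection{Main results}

Let $C_0(\Omega)$ be the space of continuous functions on $\overline\Omega$
which vanish on $\partial\Omega$ and, if $\Omega$ is unbounded, tend to $0$
as $|x|\to\infty$. The statement that we reprove is
\cite[Theorem~1.1]{ST26}.

\begin{theorem}[Global existence]\label{thm:main}
Let \eqref{range} hold and let $u_0\in X_+\cap C_0(\Omega)$. Then
$\Tmax=\infty$.
\end{theorem}

The proof only requires $u_0$ to be small on sufficiently many large balls.
In the whole space, this weaker property characterizes the global
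solutions.

\begin{theorem}[Characterization of global solutions]\label{thm:char}
Let \eqref{range} hold, $\Omega=\RN$ and $u_0\in X_+$. Then $\Tmax=\infty$
if and only if
\begin{equation}\label{H}
\begin{gathered}
 \text{for all $\eps,R>0$ there is $d>0$ such that every closed ball of
 radius $d$}\\
 \text{contains a point $y$ for which $u_0<\eps$ on $\overline B(y,R)$.}
\end{gathered}
\end{equation}
\end{theorem}

\subsection{Remarks and discussion}

\begin{remark}[Earlier barriers]
Exponential supersolutions are a classical tool for \eqref{P}; see
\cite{Fi91,SW99}. The closest precedent for our argument is the treatment
of domains of finite inradius (see \cite{So99} and
\cite[Theorem~36.4]{QS19}), where $u$ is bounded at a given point by a
radial exponential centered at a nearby point outside $\Omega$. We borrow
the idea of moving the center, and let a ball on which $u_0$ is small play
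the part of the complement of $\Omega$. Planar exponentials appear in
\cite[Remarks~1.7 and~3.5]{ST26}, where they are used on bounded sets, on
which they can be kept above~$1$. Our barrier is a supersolution at small
values too.
\end{remark}

\begin{remark}[What is used]
The proof of Theorem~\ref{thm:main} takes from the literature only local
existence and the fact that a nonglobal solution is unbounded
(Propositions~\ref{prop:local}(i) and~\ref{prop:alt}). Both hold for all
$p,q>1$ and all $u_0\in X_+$, and both are also used in \cite{ST26}. The
universal gradient estimate \cite[Theorem~1.2]{ST26}, which has its own
interest, is neither used nor reproved here.
\end{remark}

\begin{remark}[On condition \eqref{H}]
The condition allows data that do not decay, such as
$\sum_{j\ge1}\phi(x-j^2e_1)$ with any $0\le\phi\in C_c^\infty(\RN)$. It
fails for nonzero data that are periodic in all variables. It also fails
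when $\liminf_{|x|\to\infty}u_0>0$, a case in which blow-up was proved in
\cite[Theorem~1.3 and Remark~1.6(c)]{ST26}. The necessity of \eqref{H}
holds for all $p,q>1$.
\end{remark}

\subsection{Strategy}

A supersolution $U$ can compensate for the source in two ways. Where
$U\le2$, the source is at most a multiple of $U$, and a factor
$e^{\lambda t}$ takes care of it. Where $U>2$, the absorption takes care of
it, provided that $|\nabla U|/U$ is large enough. The profile
$\cosh(k|x-y|)$ is steep in this sense except near its center $y$, and the
factor $e^{\lambda(t-T)}$ keeps this flat part below $2$ up to a prescribed
time $T$. If $y$ is far from the origin, the barrier lies above $u_0$
initially. As it tends to infinity with $|x|$, the comparison takes place
on a compact set. Letting $y$ vary then bounds $u$ uniformly.

\subsection{Organization}

Section~\ref{sec:global} contains the whole proof of
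Theorem~\ref{thm:main}, and Section~\ref{sec:char} that of
Theorem~\ref{thm:char}. The standard results that we quote are stated in
Appendix~\ref{sec:aux}.

\section{The barrier and global existence}\label{sec:global}

We use the notation
\[
 \cP v:=v_t-\Delta v-|v|^p+\mu|\nabla v|^q .
\]
In this section \eqref{range} is in force. For $T>0$ and $y\in\RN$ (not
necessarily in $\Omega$), define
\[
 U(t,x):=e^{\lambda(t-T)}\cosh\bigl(k|x-y|\bigr),
 \qquad k:=2\mu^{-1/q},\qquad \lambda:=Nk^2+2^p .
\]
This function is smooth, because $\cosh s$ is an entire function of $s^2$.

\subsection{Two elementary lemmas}

\begin{lemma}[Strict supersolution]\label{lem:super}
We have $\cP U>0$ in $[0,T]\times\RN$.
\end{lemma}

\begin{proof}
Put $s=k|x-y|$. Since $\tanh s\le s$,
\[
 \Delta U=k^2\Bigl(1+(N-1)\frac{\tanh s}{s}\Bigr)U\le Nk^2U,
 \qquad |\nabla U|=kU\tanh s,
\]
where the quotient is read as $1$ at $s=0$. Therefore
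\[
 \cP U\ge 2^pU+(2U\tanh s)^q-U^p .
\]
If $U\le2$, then $U^p\le2^{p-1}U<2^pU$. If $U>2$, then $\cosh s>2$ because
$t\le T$, so that $\tanh s>1/2$ and $(2U\tanh s)^q\ge U^q\ge U^p$. In both
cases $\cP U>0$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
If $u_0\in X_+$ and $u_0<U(0,\cdot)$ in $\overline\Omega$, then $u<U$ in
$[0,\min\{T,\Tmax\})\times\overline\Omega$.
\end{lemma}

\begin{proof}
Let $0<\tau<\min\{T,\Tmax\}$. On $[0,\tau]\times\overline\Omega$ the
function $u$ is continuous and bounded, while $U\to\infty$ as
$|x|\to\infty$, uniformly in $t$. Hence the set
$\{(t,x)\in[0,\tau]\times\overline\Omega;\ u\ge U\}$ is compact. Suppose
that it is nonempty, and choose in it a point $(t_1,x_1)$ with $t_1$
minimal. Then $t_1>0$ by hypothesis, and $x_1\in\Omega$ since $u=0<U$ on
$\partial\Omega$. We have $u<U$ for $t<t_1$, hence $u\le U$ for $t=t_1$.
Thus, at $(t_1,x_1)$,
\[
 u=U,\qquad\nabla u=\nabla U,\qquad\Delta u\le\Delta U,\qquad u_t\ge U_t .
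\]
This gives $0=\cP u\ge\cP U$ at that point, contrary to
Lemma~\ref{lem:super}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that $\Tmax<\infty$. Take $T=\Tmax$ and $\eps=e^{-\lambda T}$, and
choose $R>0$ so large that
\[
 u_0(x)<\eps\quad\text{for }x\in\overline\Omega,\ |x|\ge R,
 \qquad\text{and}\qquad \norm{u_0}_\infty<\eps\cosh(kR).
\]
Let $|y|\ge2R$. Each $x\in\overline\Omega$ satisfies $|x|\ge R$ or
$|x-y|\ge R$, and in either case
\[
 u_0(x)<\eps\cosh\bigl(k|x-y|\bigr)=U(0,x).
\]
Lemma~\ref{lem:comp} then yields
\[
 u(t,x)\le\cosh\bigl(k|x-y|\bigr),
 \qquad 0\le t<\Tmax,\quad x\in\overline\Omega,\quad|y|\ge2R .
\]
For each $x$ there is such a $y$ with $|x-y|\le2R$. Hence
$0\le u\le\cosh(2kR)$ in $[0,\Tmax)\times\overline\Omega$, which
contradicts Proposition~\ref{prop:alt}. \qed

\section{Nondecaying data}\label{sec:char}

In this section $\Omega=\RN$.

\subsection{Blow-up for data bounded below on large balls}

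The next lemma is valid for all $p,q>1$.

\begin{lemma}\label{lem:blow}
Let $u_0\in X_+$ and $\delta>0$. Suppose that for each integer $n\ge1$
there is $x_n\in\RN$ such that $u_0\ge\delta$ on $\overline B(x_n,n)$. Then
$\Tmax\le T_\delta:=\delta^{1-p}/(p-1)$.
\end{lemma}

\begin{proof}
Suppose that $\Tmax>T_\delta$. The solution of $\zeta'=\zeta^p$,
$\zeta(0)=\delta$, increases to $\infty$ as $t\uparrow T_\delta$. Fix
$\tau\in(0,T_\delta)$ and $n\ge1$, put $M=\zeta(\tau)$ and
$\Lambda=1+2N+pM^{p-1}+\mu M^{q-1}$, and define
\[
 g(t,x):=\delta n^{-2}e^{\Lambda t}\bigl(1+|x-x_n|^2\bigr),
 \qquad V:=\zeta-g .
\]
Then $|\nabla g|\le g$ and $\Delta g\le2Ng$. Moreover $V(0,\cdot)<u_0$,
since $V(0,\cdot)<\delta$ everywhere and $V(0,\cdot)<0$ outside
$\overline B(x_n,n)$.

On the closed set $K=\{(t,x)\in[0,\tau]\times\RN;\ V\ge u\}$ we have
$V\ge0$, so $g\le\zeta\le M$. It follows that $K$ is compact and that, on
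$K$,
\[
 \cP V=\zeta^p-V^p-\Lambda g+\Delta g+\mu|\nabla g|^q
 \le\bigl(pM^{p-1}-\Lambda+2N+\mu M^{q-1}\bigr)g=-g<0 .
\]
At a point of $K$ with minimal time we would have $\cP V\ge\cP u=0$, as in
the proof of Lemma~\ref{lem:comp}. So $K$ is empty, and
\[
 \norm{u(\tau)}_\infty\ge V(\tau,x_n)
 =\zeta(\tau)-\delta n^{-2}e^{\Lambda\tau}.
\]
Letting $n\to\infty$ and then $\tau\uparrow T_\delta$, we find that $u$ is
unbounded on $[0,T_\delta]\times\RN$. This is incompatible with
$\Tmax>T_\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

\noindent\emph{Step 1: sufficiency.}
Let \eqref{H} hold and suppose that $T:=\Tmax<\infty$. With $k,\lambda$ as
in Section~\ref{sec:global}, put $\eps=e^{-\lambda T}$, choose $R>0$ with
$\norm{u_0}_\infty<\eps\cosh(kR)$, and take $d$ from \eqref{H}. Given
$x_0\in\RN$, there is $y\in\overline B(x_0,d)$ such that $u_0<\eps$ on
$\overline B(y,R)$. The barrier centered at $y$ satisfies
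$u_0<U(0,\cdot)$ in $\RN$, so Lemma~\ref{lem:comp} gives
$u(t,x_0)\le\cosh(kd)$ for $t<\Tmax$. Since $x_0$ is arbitrary, this
contradicts Proposition~\ref{prop:alt}.

\medskip
\noindent\emph{Step 2: necessity.}
Let \eqref{H} fail for some $\eps,R>0$. Then for each $n\ge1$ there is
$x_n\in\RN$ such that
\begin{equation}\label{notH}
 \text{for every $y\in\overline B(x_n,n)$ there is
 $z\in\overline B(y,R)$ with $u_0(z)\ge\eps$.}
\end{equation}
As $\nabla u_0$ is bounded, there is $\rho>0$ such that $u_0\ge\eps/2$ on
$B(z,\rho)$ whenever $u_0(z)\ge\eps$. Fix a nonzero
$\phi\in C_c^\infty(B(0,\rho))$ with $0\le\phi\le\eps/2$, let $w$ be the
solution with initial data $\phi$, and fix
$0<t_0<\min\{\Tmax(u_0),\Tmax(\phi)\}$. By
Proposition~\ref{prop:local}(ii),
\[
 \delta:=\min_{|x|\le R}w(t_0,x)>0 .
\]
For $y,z$ as in \eqref{notH} we have $u_0\ge\phi(\cdot-z)$. Translation
invariance and Proposition~\ref{prop:local}(iii) give
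$u(t_0,y)\ge w(t_0,y-z)\ge\delta$. Thus Lemma~\ref{lem:blow} applies to the
initial data $u(t_0)$, and $\Tmax(u_0)\le t_0+T_\delta<\infty$. \qed

\appendix

\section{Auxiliary results: Local theory}\label{sec:aux}

The following facts hold for all $p,q>1$ and $\mu>0$, in any uniformly
smooth domain. For the local theory see \cite[Remark~51.11]{QS19}.
Assertion (ii) is the strong maximum principle, and (iii) is the comparison
principle \cite[Proposition~52.10]{QS19}; these two are needed only for
Theorem~\ref{thm:char}.

\begin{proposition}\label{prop:local}
Let $u_0\in X_+$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Problem \eqref{P} has a unique maximal solution $u$, defined on a
time interval $[0,\Tmax)$, such that $u$ is $C^1$ in $t$ and $C^2$ in $x$
in $(0,\Tmax)\times\Omega$, and $u,\nabla u$ are continuous and bounded on
$[0,\tau]\times\overline\Omega$ for each $\tau<\Tmax$. It satisfies
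$u(t)\in X_+$ for all $t\in[0,\Tmax)$.
\item Unless $u_0$ vanishes identically, $u$ is positive in
$(0,\Tmax)\times\Omega$.
\item If $v_0\in X_+$ and $v_0\le u_0$, then the corresponding solutions
satisfy $v\le u$ as long as both exist.
\end{enumerate}
\end{proposition}

The continuation criterion below is contained in
\cite[Theorem~35.1]{QS19}; see also \cite{SW99,BS04}.

\begin{proposition}\label{prop:alt}
If $u_0\in X_+$ and $\Tmax<\infty$, then
$\sup_{0\le t<\Tmax}\norm{u(t)}_\infty=\infty$.
\end{proposition}

\end{document}
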